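# A short proof of the dichotomy of global capacity density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aikawa, Björn, Björn and Shanmugalingam proved that, in an unbounded complete doubling space with a $p$-Poincaré inequality, the lower capacity density of a set in large inner balls tends to $0$ or to $1$. Their proof uses nonlinear potential theory. We prove the full theorem by multiplying an arbitrary test function by one explicit cutoff and estimating the error with the Poincaré inequality. We also obtain a power rate of convergence and a one-dimensional counterexample for ordinary balls.

## 1. Introduction

Let $1<p<\infty$. Let $(X,d,\mu)$ be an unbounded complete metric space with a doubling measure, supporting the $p$-Poincaré inequality

$$
\frac1{\mu(B)}\int_B|f-f_B|\le C\operatorname{diam}(B)\Big(\frac1{\mu(\lambda_0B)}\int_{\lambda_0B}g_f^p\Big)^{1/p}
$$

on all balls $B$. Integrals are with respect to $\mu$, $f_B$ is the mean of $f$ on $B$, and $g_f$ is the minimal $p$-weak upper gradient. The *data* are $p$ and the doubling and Poincaré constants.

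Let $d_{\rm in}(x,y)$ be the infimum of the lengths of curves joining $x$ and $y$. The space is quasiconvex [3, Chapter 4]: $d\le d_{\rm in}\le Ld$, where $L$ depends only on the data. Thus the open balls of the two metrics satisfy

$$
B_{\rm in}(x,t)\subset B(x,t)\subset B_{\rm in}(x,Lt).\tag{1}
$$

For a subset $F$ of a bounded open set $\Omega$, let $\operatorname{cap}(F,\Omega)=\inf\int_Xg_u^p$. The infimum is over all *admissible* $u$, meaning that $u\in N^{1,p}(X)$, $u=1$ on $F$ and $u=0$ outside $\Omega$. For $E\subset X$ and $\tau>1$ put

$$
\mathcal D(r,\tau,E)=\inf_{x\in X}\frac{\operatorname{cap}(E\cap B(x,r),B(x,\tau r))}{\operatorname{cap}(B(x,r),B(x,\tau r))}\in[0,1].
$$

Define $\mathcal D_{\rm in}$ in the same way using inner balls.

**Theorem 1** ([1]). *For every $E\subset X$, exactly one of the following holds.*

* **(I)** *$\mathcal D(r,\tau,E)=\mathcal D_{\rm in}(r,\tau,E)=0$ for all $r>0$ and all $\tau>1$.*
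* **(II)** *For every $\tau>1$,*
$$
\lim_{R\to\infty}\mathcal D_{\rm in}(R,\tau,E)=1
\qquad\text{and}\qquad
\liminf_{R\to\infty}\mathcal D(R,\tau,E)\ge A,
$$
*where $A>0$ depends only on $\tau$ and the data.*

This is the main theorem of [1], Theorem 1.1, combined with the weak dichotomy, Theorem 1.3. Indeed, Theorem 1.1 says that $\mathcal D_{\rm in}$ tends to $0$ or $1$, and that the four conditions

$$
\mathcal D_{\rm in}\to0,\qquad \mathcal D\to0,\qquad \mathcal D(\cdot,\tau,E)\equiv0,\qquad \mathcal D_{\rm in}(\cdot,\tau,E)\equiv0
$$

are equivalent and independent of $\tau$. All four hold for every $\tau$ in case (I), and all four fail for every $\tau$ in case (II).

### Previous work

The dichotomy is due to Stegenga [10] for logarithmic capacity and to Aikawa and Itoh [2] for $p$-capacity in weighted $\mathbb R^n$.

For closed sets in unweighted $\mathbb R^n$, a form of it is also contained in the capacitary inradius estimates of Maz'ya and Shubin [9] and of Bozzola and Brasco [5]. The latter paper already works with Maz'ya's inequality and near-minimizers, but it relies on explicit radial computations.

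To my knowledge, the only previous proof in metric spaces is that of [1]. In the numbering of its arXiv version, it uses:

* the existence of regularized capacitary potentials;
* an exact formula for the capacity of their superlevel sets (Proposition 4.1);
* a pointwise bound resting on weak Harnack inequalities (Lemma 5.2);
* the minimum principle and the comparison principle for obstacle problems (Lemma 5.3);
* two iterations, one over layers and one over scales (Lemmas 5.4 and 6.4).

### What is new

The proof given here needs none of these ingredients, and it uses no result from [1]. Suppose that $w$ vanishes on $E\cap U$, where $U$ is a large inner ball. The Poincaré inequality shows that the $L^p$ norm of $w$ within distance $t$ of $U$ is at most $Ct\|g_w\|_p$. Cutting $w$ off near $U$ at a single scale therefore costs a bounded factor. Averaging the cutoffs over $N$ dyadic scales reduces this factor to $1+CN^{1/p-1}$, which tends to $1$.

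The individual devices are classical. Step 1 below is Maz'ya's test function argument [8, §14.1], given in metric spaces in [4]. The summation in Step 2 is like the first step of Wannebo's proof of Hardy's inequality [11]; see [7, §5]. Step 3 uses a logarithmic cutoff. The contribution is that these suffice for the dichotomy.

Section 2 recalls the standard estimates, with proofs, and Section 3 proves Theorem 1. The remaining sections are not needed for that proof. They give a rate of convergence and a simpler example for [1, Theorem 1.2].

## 2. Standard estimates

We take gradients only of bounded functions that differ from a member of $N^{1,p}(X)$ by a constant. We use the basic rules [3, Chapters 1–2]:

* $g_{f+h}\le g_f+g_h$ and $g_{fh}\le|f|g_h+|h|g_f$ a.e.;
* $g_f=0$ a.e. on each level set of $f$, and truncation does not increase $g_f$;
* $g_f\le M$ a.e. if $f$ is $M$-Lipschitz for $d$ or for $d_{\rm in}$.

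Write $S[t]=\{y:\operatorname{dist}(y,S)<t\}$, with distance measured by $d$. All constants may depend on the data.

**Poincaré inequality in $L^p$.** With $\lambda=3\lambda_0$, every ball $B$ of radius $t$ satisfies

$$
\int_B|f-f_B|^p\le Ct^p\int_{\lambda B}g_f^p.\tag{2}
$$

This is well known (cf. [6, Theorem 5.1]) and quick to prove. At a Lebesgue point $y\in B$, telescoping over the balls $B_j=B(y,2^{1-j}t)$ gives

$$
|f(y)-f_B|\le Ct\sum_{j\ge0}2^{-j}\big((g_f^p)_{\lambda_0B_j}\big)^{1/p}.
$$

By Fubini's theorem and doubling, the integral of $(g_f^p)_{\lambda_0B_j}$ over $y\in B$ is at most $C\int_{\lambda B}g_f^p$. Minkowski's inequality now gives (2).

If $B'\subset B$ is a ball of radius $\theta t$, then doubling gives $\mu(B)|f_B|^p\le C_\theta\int_{B'}(|f|^p+|f-f_B|^p)$. Hence

$$
\int_B|f|^p\le C_\theta\Big(\int_{B'}|f|^p+t^p\int_{\lambda B}g_f^p\Big).\tag{3}
$$

**Covering.** For a bounded measurable set $S$ and measurable functions $F,H\ge0$,

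$$
\int_{B(y,t)}F\le\int_{B(y,\lambda t)}H\ \text{ for all }y\in S
\quad\Longrightarrow\quad
\int_SF\le C\int_{S[\lambda t]}H.\tag{4}
$$

To see this, sum over a maximal $t$-separated subset of $S$. The balls $B(y,t)$ cover $S$, and the balls $B(y,\lambda t)$ have bounded overlap by doubling.

**Capacity of balls.** Let $Q$ stand for either $B$ or $B_{\rm in}$, and let $\sigma>1$. Then, with constants depending on $\sigma$,

$$
\operatorname{cap}(Q(y,t),Q(y,\sigma t))\simeq t^{-p}\mu(B(y,t)).\tag{5}
$$

For the upper bound, use the piecewise linear radial cutoff in the relevant metric. It is an admissible function $\varphi$ with $0\le\varphi\le1$ and $g_\varphi\le 1/((\sigma-1)t)$.

For the lower bound, choose $z$ with $d(y,z)=(\sigma+1)t$, which is possible because $X$ is connected and unbounded. An admissible function, truncated to $[0,1]$, is $0$ on $B(z,t)$ and $1$ on $B(y,t/L)$. Apply (3) with $B'=B(z,t)$ and $B=B(y,(\sigma+2)t)$.

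## 3. Proof of Theorem 1

Suppose that (I) fails. Then for some $r>0$ and $\sigma>1$, one of $\mathcal D(r,\sigma,E)$ and $\mathcal D_{\rm in}(r,\sigma,E)$ equals a number $\delta>0$. Let $Q$ denote the corresponding kind of ball. We must prove (II).

Let $0<\kappa<1$ and $T>0$. Consider nonempty bounded open sets $U$ and $\Omega$ with the following property.

> **(G)** $U[T]\subset\Omega$, and $U\cap B(y,t)$ contains a ball of radius $\kappa t$ whenever $y\in U$ and $0<t\le T$.

Put $t_0=2\sigma r/(\kappa\delta^{1/p})$.

**Proposition 2.** *If (G) holds and $N\ge1$ is an integer with $2^Nt_0\le T$, then*

$$
\operatorname{cap}(U,\Omega)\le(1+\varepsilon_N)^p\operatorname{cap}(E\cap U,\Omega),
\qquad \varepsilon_N=C_1N^{1/p-1},
$$

*where $C_1$ depends only on $\sigma$, $\kappa$ and the data.*

*Proof.* Take any admissible $u$ for $(E\cap U,\Omega)$ with $0\le u\le1$, and put $w=1-u$. Thus $w=0$ on $E\cap U$ and $w=1$ outside $\Omega$. Constants below depend only on $\sigma$, $\kappa$ and the data.

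**Step 1: $w$ is small inside $U$.** Let $V$ be the closed set $\{y:B(y,r)\subset U\}$. Fix $y\in V$, and put $B=B(y,\sigma r)$ and $m=w_B$. Let $\varphi$ be the radial cutoff for $(Q(y,r),Q(y,\sigma r))$.

If $m>0$, then $\varphi(m-w)/m$ is admissible for $(E\cap Q(y,r),Q(y,\sigma r))$. By the definition of $\delta$, (5) and (2),

$$
\delta r^{-p}\mu(B)\,m^p
\le C\int_B\big(g_w^p+r^{-p}|w-m|^p\big)
\le C\int_{\lambda B}g_w^p.
$$

This also holds if $m=0$. Since $w\le m+|w-m|$, another use of (2) gives $\int_Bw^p\le Ct_0^p\int_{\lambda B}g_w^p$. As $\sigma r\le t_0$, the covering estimate (4) yields

$$
\int_Vw^p\le Ct_0^p\int_{U[\lambda t_0]}g_w^p.\tag{6}
$$

**Step 2: $w$ is small near $U$.** Let $t_0\le t\le T$ and $y\in U[t]$. By (G), the set $U\cap B(y,2t)$ contains a ball $B(z,\kappa t)$. Since $r\le\kappa t/2$, the ball $B'=B(z,\kappa t/2)$ lies in $V$. So (3) gives

$$
\int_{B(y,2t)}w^p\le C\int_{B(y,2\lambda t)}\big(w^p\mathbf 1_V+t^pg_w^p\big).
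$$

Applying (4) with $S=U[t]$, and then (6), we obtain

$$
\int_{U[t]}w^p\le Ct^p\int_{U[3\lambda t]}g_w^p
\qquad(t_0\le t\le T).\tag{7}
$$

**Step 3: the cutoff.** Take any $t\ge t_0$ with $2^Nt\le T$, for instance $t=t_0$. Put $\rho=\operatorname{dist}(\cdot,U)$, $s_j=2^jt$, and

$$
\psi=\frac1N\sum_{j=0}^{N-1}\min\Big\{1,\Big(\frac{\rho}{s_j}-1\Big)_+\Big\}.
$$

Then $0\le\psi\le1$, with $\psi=0$ on $U[t]$ and $\psi=1$ outside $U[2^Nt]\subset\Omega$. Almost everywhere, $g_\psi\le1/(Ns_j)$ on the layer $\{s_j<\rho<2s_j\}$, and $g_\psi=0$ outside these $N$ disjoint layers. Therefore (7) gives

$$
\int_Xw^pg_\psi^p
\le\sum_{j=0}^{N-1}\frac1{(Ns_j)^p}\int_{U[2s_j]}w^p
\le C_1^pN^{1-p}\int_{U[3\lambda2^Nt]}g_w^p.\tag{8}
$$

The function $1-\psi w$ is admissible for $(U,\Omega)$. Hence

$$
\operatorname{cap}(U,\Omega)^{1/p}\le\|\psi g_w\|_p+\|wg_\psi\|_p\le(1+\varepsilon_N)\|g_u\|_p.
$$

Take the infimum over $u$. $\square$

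*Proof of (II).* Fix $\tau>1$. The sets $U=B_{\rm in}(x,R)$ and $\Omega=B_{\rm in}(x,\tau R)$ satisfy (G) with

$$
\kappa=\frac1{2L},\qquad T=\min\Big\{1,\frac{\tau-1}L\Big\}R.\tag{9}
$$

Indeed, $U[T]\subset\Omega$ by (1). Given $y\in U$ and $0<t\le R$, join $y$ to $x$ by a curve of length less than $R$. Follow it from $y$ for length $t/2$, stopping at $x$ if it ends sooner. The point $z$ reached satisfies

$$
B(z,\kappa t)\subset B_{\rm in}(z,t/2)\subset U\cap B(y,t).
$$

Since $t_0$ and $C_1$ do not depend on $x$ or $R$, Proposition 2 shows that, for each $N$,

$$
(1+\varepsilon_N)^{-p}\le\mathcal D_{\rm in}(R,\tau,E)\le1\qquad\text{for all large }R.
$$

Because $p>1$, we have $\varepsilon_N\to0$. Thus $\mathcal D_{\rm in}(R,\tau,E)\to1$ for every $\tau>1$.

Finally, (1) and monotonicity of capacity give

$$
\operatorname{cap}(E\cap B(x,R),B(x,\tau R))\ge\operatorname{cap}(E\cap B_{\rm in}(x,R),B_{\rm in}(x,L\tau R)).
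$$

The corresponding denominators are comparable by (5). Hence $\mathcal D(R,\tau,E)\ge A\,\mathcal D_{\rm in}(R,L\tau,E)$, where $A>0$ depends only on $\tau$ and the data. The right side tends to $A$. This proves Theorem 1. $\square$

## 4. A rate of convergence

No rate is stated in [1], although one can be extracted from the proof there. Here a power rate follows from (8) by a variant of Widman's hole-filling argument [12]. It holds for all pairs satisfying (G), and so also applies to the corkscrew and John domains considered in [1, §8].

**Theorem 3.** *Let $r,\sigma,\delta,t_0$ be as in Section 3. There is $\alpha>0$, depending only on $\sigma$, $\kappa$ and the data, such that (G) implies*

$$
\operatorname{cap}(E\cap U,\Omega)\ge\big(1-2(t_0/T)^\alpha\big)\operatorname{cap}(U,\Omega).
$$

*In particular, with $C$ depending only on $\sigma$, $\tau$ and the data,*

$$
1-\mathcal D_{\rm in}(R,\tau,E)\le C\Big(\frac{r}{\delta^{1/p}R}\Big)^\alpha\qquad(R>0).
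$$

*Proof.* Fix $N$ with $(1+\varepsilon_N)^p\le3/2$. Put $K=3\lambda2^N$ and define $\alpha$ by $K^\alpha=2$. With $w$ as before, write $I=\int_Xg_w^p$ and $e(t)=\int_{U[t]}g_w^p$.

For $t_0\le t\le T/K$, use the cutoff $\psi$ of Step 3. It vanishes on $U[t]$, and $g_\psi=0$ a.e. outside $U[Kt]$. Minkowski's inequality on $U[Kt]$ and (8) give

$$
\operatorname{cap}(U,\Omega)\le I-e(Kt)+(a+\varepsilon_Nb)^p,
$$

where $a=(e(Kt)-e(t))^{1/p}$ and $b=e(Kt)^{1/p}$. Since $a\le b$, convexity gives

$$
(a+\varepsilon_Nb)^p-a^p\le(b+\varepsilon_Nb)^p-b^p\le b^p/2.
$$

Therefore

$$
\operatorname{cap}(U,\Omega)-I\le\tfrac12e(Kt)-e(t).\tag{10}
$$

Let $k$ be the largest integer with $K^kt_0\le T$, so that $2^{-k}<2(t_0/T)^\alpha$. If $k\le0$, the claim is trivial. Otherwise take $t=K^it_0$ in (10), multiply by $2^{-i}$, and sum over $0\le i<k$. The right side telescopes and is at most $2^{-k}I$. Thus $\operatorname{cap}(U,\Omega)\le(1+2^{-k})I$.

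Taking the infimum over $w$ and using $(1+2^{-k})^{-1}\ge1-2^{-k}$ proves the first claim. The second follows from (9). $\square$

The scale $r\delta^{-1/p}$ has the optimal order. In $\mathbb R^n$ with $p<n$, take $E=\bigcup_{z\in\mathbb Z^n}B(z,\eta)$ with $0<\eta\le1/4$, and let $r=2\sqrt n$ and $\sigma=2$. Then $\delta\simeq\eta^{n-p}$, while subadditivity of capacity gives $\mathcal D(R,2,E)\le C\delta R^p$ for $R\ge r$.

## 5. Ordinary balls: a counterexample on the half-line

Theorem 1.2 of [1] says that $\mathcal D$ itself need not tend to $0$ or $1$. The example there is $\mathbb R^n$, with $n>p$, minus a sequence of half-balls. The following example works for all $p>1$ at once.

Let $X=[0,\infty)$ with Lebesgue measure. Let $h$ be the continuous function with $h(0)=0$ that has slope $1$ on $[4^j,3\cdot4^j]$ and slope $-1$ on $[3\cdot4^j,4^{j+1}]$, for all $j\in\mathbb Z$. Then $h(4^j)=4^j/3$ and $x/3\le h(x)\le x$. Put

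$$
d(x,y)=\max\{|x-y|/3,\ |h(x)-h(y)|\}.
$$

This metric is bi-Lipschitz equivalent to the Euclidean one, so $X$ is complete and doubling and supports a $1$-Poincaré inequality. It equals the Euclidean metric on each interval where $h$ is affine. Hence $d_{\rm in}(x,y)=|x-y|$, and arc length and capacities are the Euclidean ones. In particular, admissible functions are continuous, and the least energy needed to pass from $1$ to $0$ over an interval of length $\ell$ is $\ell^{1-p}$.

**Proposition 4.** *If $E$ is the set of odd positive integers, then*

$$
0<\liminf_{R\to\infty}\mathcal D(R,\tau,E)<1\qquad\text{for every }\tau>1.
$$

*Proof.* Every inner ball of radius $2$ meets $E$, so $\mathcal D_{\rm in}(2,2,E)\ge6^{1-p}/2^{2-p}>0$. Theorem 1 gives the lower bound.

For the upper bound, let $s=4^j\ge4$, $R=4s/3+1$ and $a=2s+1$. Since $d(0,x)=h(x)$,

$$
B(0,R)=[0,a)\cup(4s-1,4s+1).
$$

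The second interval misses $E$. Let $b$ be the first point with $h(b)=\tau R$. Then

$$
(\tau-1)R\le b-a\le3\tau R,\qquad R\le4s-a\le2R,
$$

and $\operatorname{cap}(E\cap B(0,R),B(0,\tau R))\le(b-a)^{1-p}$.

An admissible function for $(B(0,R),B(0,\tau R))$ equals $1$ at $a$ and at $4s$, and equals $0$ at $b$. There are two cases.

* If $b>4s$, its energy is at least $(b-4s)^{1-p}$. The ratio of the two capacities is then at most $(1-1/(3\tau))^{p-1}$.
* If $b<4s$, its energy is at least $(b-a)^{1-p}+(2R)^{1-p}$. The ratio is then at most $\big(1+((\tau-1)/2)^{p-1}\big)^{-1}$.

Both bounds are less than $1$ and independent of $j$. Let $j\to\infty$. $\square$

## References

1. H. Aikawa, A. Björn, J. Björn and N. Shanmugalingam, *Dichotomy of global capacity density in metric measure spaces*, Adv. Calc. Var. 11 (2018), 387–404; arXiv:1612.09117.
2. H. Aikawa and T. Itoh, *Dichotomy of global capacity density*, Proc. Amer. Math. Soc. 143 (2015), 5381–5393.
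3. A. Björn and J. Björn, *Nonlinear Potential Theory on Metric Spaces*, EMS Tracts in Mathematics 17, European Mathematical Society, 2011.
4. J. Björn, *Boundary continuity for quasiminimizers on metric spaces*, Illinois J. Math. 46 (2002), 383–403.
5. F. Bozzola and L. Brasco, *Capacitary inradius and Poincaré–Sobolev inequalities*, arXiv:2405.19786.
6. P. Hajłasz and P. Koskela, *Sobolev met Poincaré*, Mem. Amer. Math. Soc. 145 (2000), no. 688.
7. R. Korte, J. Lehrbäck and H. Tuominen, *The equivalence between pointwise Hardy inequalities and uniform fatness*, Math. Ann. 351 (2011), 711–731; arXiv:0906.2086.
8. V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.
9. V. Maz'ya and M. Shubin, *Can one see the fundamental frequency of a drum?*, Lett. Math. Phys. 74 (2005), 135–151.
10. D. A. Stegenga, *A geometric condition which implies BMOA*, Michigan Math. J. 27 (1980), 247–252.
11. A. Wannebo, *Hardy inequalities*, Proc. Amer. Math. Soc. 109 (1990), 85–95.
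12. K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971), 299–308.
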